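# Exact secrecy capacity–memory tradeoffs for erasure broadcast channels, and a factor-4 characterization in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kamel, Sarkiss, Wigger and Rekaya-Ben Othman bounded the secrecy capacity of a cache-aided erasure broadcast channel with weak and strong receivers. When only the weak receivers have caches, their bounds meet for small and for large caches. We prove a stronger converse and give matching codes. For all channel parameters and cache sizes we determine the capacity up to an additive $O(1/D)$, where $D$ is the library size, and we remove this error in an explicit range. For one cache-aided weak receiver and any number of cacheless strong receivers, we determine the whole tradeoff for every $D$. For arbitrary erasure probabilities and cache sizes, we determine the capacity within a factor of 4.

## 1. Model and previous results

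A server holds a library $W$ of $D$ independent uniform files of $nR$ bits each. There are $N\le D$ receivers. Receiver $k$ first stores $V_k$, at most $nM_k$ bits computed from $W$ and the server's private randomness. Each receiver then publicly requests one file, and the server sends $X\in\{0,1\}^n$.

Receiver $k$ sees each bit independently with probability $p_k>0$, and an erasure otherwise. An eavesdropper without a cache sees each bit with probability $z$; its output is $Z$. A rate $R$ is *achievable* if, for every demand vector, both the error probability and $I(W;Z)/n$ tend to zero. Let $C$ be the supremum of achievable rates. The case $z=0$ is the problem without secrecy.

The *two-class model* of [1] has $K\ge1$ weak receivers with $(p_k,M_k)=(a,M_w)$ and $L\ge1$ strong receivers with $(p_k,M_k)=(b,M_s)$, where $a\le b$. In the notation of [1], $a=1-\delta_w$, $b=1-\delta_s$ and $z=1-\delta_z$. Put
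$$N=K+L,\qquad M_{\rm tot}=KM_w+LM_s,\qquad C_0=(K/a+L/b)^{-1}.$$
Thus $C_0$ is the capacity with neither caches nor secrecy. We write $M(S)=\sum_{k\in S}M_k$, and set $0/0=0$ and $v/0=\infty$ for $v>0$.

**With secrecy.** The best results I know are those of [1], whose January 2018 numbering I follow. For $M_s=0$ and $z<b$, its Corollaries 2 and 3 determine $C$ for
$$M_w\le M^{(1)}:=\frac{(b-z)\min(a,z)}{La+K(b-z)}$$
and for $M_w$ above a threshold that grows linearly in $D$. It also finds one optimal point with caches at all receivers, and the best assignment of a small total cache budget. It gives no bound on the gap elsewhere.

**Without secrecy.** For $K=1$ and $M_s=0$, Saeedi Bidokhti, Wigger and Timo [2] determine $C$ below a cache threshold, and in further ranges when $L=1$ and $D=2$. Other bounds appear in [3, 4]. Cao et al. [5] solve a related two-user problem with noiseless links. Constant gaps are known for a noiseless link [6, 7], and for unequal links with equal caches [8]. Those gaps concern delivery time at a fixed relative cache size, so their constants are not directly comparable with ours.

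## 2. New results

### The two-class model

Let $C_\infty$ be the largest $R$ satisfying
$$R\le C_0,\tag{1}$$
$$\frac{K(R-M_w)^+}{(a-z)^+}+\frac{L(R-M_s)^+}{(b-z)^+}\le1,\tag{2}$$
$$\frac{K(bR/a-M_w)}{b-\min(a,z)}+\frac{L(R-M_s)}{b-z}\le1\quad\text{if }z<b,\tag{3}$$
$$NR+(b-a)\frac{K(R-M_w)}{a-z}\le b\quad\text{if }z<a.\tag{4}$$
As $D\to\infty$, the converse of [1] gives (1) and (2). Conditions (3) and (4) are new.

**Theorem 1.**

(i) For all parameters, $C_\infty\le C\le C_\infty+M_{\rm tot}/D$. The lower bound is attained by caching only keys.

(ii) Suppose
$$D\ge D_0:=N+\frac{(K+1)(b-a)}{2a}.$$
Then every achievable rate satisfies (2) and (3). Hence $C=C_\infty$ whenever the largest solution of (2)–(3) also satisfies (1) and (4).

**Corollary 1.** Let $M_s=0$, $z<b$, $D\ge D_0$ and $q=b-\min(a,z)$. Put
$$F=\min\left\{\frac{(b-z)\big((a-z)^++KM_w\big)}{K(b-z)+L(a-z)^+},\ \frac{a(b-z)(q+KM_w)}{Kb(b-z)+Laq},\ \frac{b-z}{L}\right\}.$$
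Then $C=F$ whenever $F\le C_0$. In particular, if $z\ge Kb^2/(Kb+La)$, then $C=F$ for **every** $M_w$.

*Proof.* Conditions (2)–(3) say that $R\le F$. For $z<a$, conditions (1) and (2) give $KR/a+LR/b\le1$ and $K(R-M_w)/(a-z)+LR/b\le1$. Adding these with weights $a$ and $b-a$ gives (4). The last hypothesis is equivalent to $(b-z)/L\le C_0$. ∎

Corollary 1 applies to both examples with $M_s=0$ in [1]. They have $K=5$, $L=15$ and $D=30$.

- For $(a,b,z)=(0.3,0.7,0.2)$, we get $C=\min\{0.0125+0.625M_w,\ 0.01875+0.1875M_w\}$ for $M_w\le0.04$. The previous small-cache range ended at $1/70$.
- For $(a,b,z)=(0.2,0.7,0.4)$, we get the whole curve, $C=\min\{M_w,\ (1+10M_w)/85,\ 1/50\}$. It saturates at $M_w=0.07$, whereas the threshold in [1, Corollary 3] is about $0.213$.

**A correction.** In the second example, [1, Theorem 2] claims rate $0.01875$ at $M_w=0.055$. This exceeds the capacity $1.55/85\approx0.01824$. In Subphase 2 of the scheme "piggyback coding I" of that version, the weak receivers' decoding condition omits the binning rate, which is positive in this example. Nothing below relies on that scheme.

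### One weak receiver

Define
$$\tau(x,\kappa)=\begin{cases}\max\{x/a,\ (x-\kappa)/(a-z)\},&z<a,\\ x/a,&z\ge a.\end{cases}$$

**Theorem 2.** Let $K=1$, $M_s=0$ and $z<b$. For every $L$, $D\ge L+1$ and $M_w$, the capacity is the largest $R\le(b-z)/L$ for which there exist $0\le\rho\le\xi\le R$ and $\kappa\ge0$ such that
$$L(R-\xi)+(D-L)(R-\rho)+\kappa\le M_w,\tag{5}$$
$$L\xi+\rho+(b-a)\tau(\xi,\kappa)+(z-e-\kappa)^+\le b,\tag{6}$$
$$\begin{cases}LR+\rho+(z-\kappa)^+\le b,&z<a,\\ \kappa\ge\max\{\xi,\ z\xi/a-e\},&z\ge a,\end{cases}\tag{7}$$
where $e=(z-a)^+\big(1-LR/(b-z)\big)$.

This is a linear program in four variables. For $z\ge b$, (2) gives $C=0$. The case $z=0$ closes the gap left in [2] for one weak receiver.

### Arbitrary receivers

Let $\bar C$ be the largest $R$ satisfying
$$R\le\Big(\sum_{k\in S}\frac1{p_k}\Big)^{-1}+\frac{M(S)}D\quad\text{for all }S\ne\emptyset,\tag{8}$$
$$\sum_k\frac{(R-M_k)^+}{(p_k-z)^+}\le1.\tag{9}$$

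**Theorem 3.** For all $p_k$, $M_k$, $z$ and $D\ge N$,
$$\frac{\bar C}{3+N/D}\le C\le\bar C.$$
If $z=0$, then $C\ge\bar C/2$.

Bounds (8) and (9) come from [2] and [1, Lemma 2], and we reprove them on the way. The lower bounds are new.

## 3. Converse proofs

The idea is to track the entropy of an erased copy of $X$ as a function of the reception probability, and to charge each cache separately for data and for keys.

### 3.1 Entropy profiles

Fix a sequence of codes achieving $R$. Number the files in uniformly random order, and let receiver $k$ request file $k$; such averaging is standard [3, 6]. In the two-class model, also number the weak receivers in an independent uniformly random order.

Let $E$ contain each coordinate with probability $p$, independently of everything else. For a set $S$ of receivers, with caches $V_S$ and requested files $W_S$, define
$$h_S(p)=H(X_E\mid E,V_S,W_S),\quad \kappa_S=H(V_S\mid W),\quad \alpha_S=I(W_k;V_S\mid W_{S\setminus k}).$$
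By symmetry, $\alpha_S$ is the same for all $k\in S$.

All entropies are conditioned on the random orders, divided by $n$, and replaced by their limits along a common subsequence. The functions $h_S$ are 1-Lipschitz by the proof below, so such a subsequence exists. In the limit, Fano's inequality and secrecy hold without error terms.

**Lemma 1.**

(a) Each $h_S$ is concave, has slopes in $[0,1]$, and vanishes at $0$. If $S\subseteq S'$, then $h_S-h_{S'}$ is nondecreasing.

(b) If $k\in S$ and $p\ge p_k$, then $h_{S\setminus k}(p)-h_S(p)\ge R-\alpha_S$.

(c) $h_\emptyset(z)-h_S(z)\le\kappa_S$.

(d) Let $S_1\subset\dots\subset S_j=S$ with $|S_i|=i$. Then $0\le\alpha_{S_1}\le\dots\le\alpha_S\le R$, and
$$\sum_{i\le j}\alpha_{S_i}+(D-j)\alpha_S\le I(V_S;W)\le M(S)-\kappa_S.$$

*Proof.* (a) At finite $n$, differentiating the polynomial $h_S$ gives the identity behind the EXIT area theorem [11]:
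$$h_S'(p)=\frac1n\sum_i H(X_i\mid X_{E\setminus i},E\setminus i,V_S,W_S),$$
with unnormalized entropies on the right. Each of these lies in $[0,1]$ and cannot increase when $p$ or $S$ grows. The stated properties pass to the limit.

(b) Let $Y_k$ be the output at receiver $k$. At $p=p_k$ the difference is
$$I(V_k,W_k;Y_k\mid V_{S\setminus k},W_{S\setminus k})\ge I(W_k;Y_k\mid V_S,W_{S\setminus k})=R-\alpha_S,$$
by Fano's inequality. Part (a) extends this to larger $p$.

(c) The difference is $I(V_S,W_S;Z)\le I(W;Z)+I(V_S;Z\mid W)\le\kappa_S$.

(d) Let $g_S(i)$ be $R$ minus the entropy of one file given $V_S$ and $i-1$ other files. It is nondecreasing in $S$ and in $i$, and $\alpha_S=g_S(|S|)$. Now use $I(V_S;W)=\sum_{i=1}^Dg_S(i)$ and $H(V_S)\le M(S)$. ∎

Part (d) implies
$$\frac1j\sum_{i\le j}\alpha_{S_i}\le\frac{M(S)}D,\qquad \sum_{i\le j}(R-\alpha_{S_i})-\kappa_S\ge jR-M(S).\tag{10}$$

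### 3.2 Proof of (8) and (9)

Label the members of $S$ as $1,\dots,j$ in order of nondecreasing $p_i$. Write $h_i,\alpha_i,\kappa_i$ for the quantities belonging to $\{1,\dots,i\}$. Since $h_i(p)/p$ is nonincreasing in $p$, telescoping gives
$$\sum_i\frac{R-\alpha_i}{p_i}\le\sum_i\frac{h_{i-1}(p_i)-h_i(p_i)}{p_i}\le1.$$
The sequences $\alpha_i$ and $1/p_i$ are oppositely ordered. Chebyshev's sum inequality and (10) therefore give (8).

Next put $g_i=[h_{i-1}(p_i)-h_{i-1}(z)]-[h_i(p_i)-h_i(z)]$. By (b), (c) and (10),
$$\sum_{i\le l}(R-M_i)\le\sum_{i\le l}g_i\qquad(l\le j).\tag{11}$$
For a single receiver $k$ with $p_k\le z$, part (a) gives $g_1\le0$, so $R\le M_k$. Hence all members of $S=\{k:M_k<R\}$ have $p_k>z$. For this $S$, summation by parts with the nonincreasing weights $1/(p_i-z)$ gives
$$\sum_i\frac{R-M_i}{p_i-z}\le\sum_i\frac{g_i}{p_i-z}\le1.$$
The last step telescopes, because the average slope of $h_i$ on $[z,p]$ is nonincreasing in $p$. This proves (9), and hence (2), for every $D$.

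### 3.3 The main inequality

Consider the two-class model with $z<b$. Use the chain of all receivers, weak ones first, and put
$$x=\sum_{i\le K}(R-\alpha_i),\quad y=\sum_{K<i\le N}(R-\alpha_i),\quad s=\frac{L(R-M_s)}{b-z},\quad e=(z-a)^+(1-s).$$

**Lemma 2.**
$$x+y+(b-a)\,\tau(x,\kappa_K)+(z-e-\kappa_N)^+\le b.\tag{12}$$

*Proof.* By (b), $x\le h_0(a)-h_K(a)$ and $y\le h_K(b)-h_N(b)$. Thus
$$x+y\le[h_K(b)-h_K(a)]+[h_0(a)-h_N(b)].$$

The average slope of $h_K$ on $[0,a]$ is at most $1-x/a$. If $z<a$, then (c) also gives
$$h_K(a)-h_K(z)\le h_0(a)-h_0(z)-x+\kappa_K\le a-z-(x-\kappa_K).$$
By concavity,
$$h_K(p)-h_K(a)\le(p-a)\big(1-\tau(x,\kappa_K)\big)\qquad(p\ge a).\tag{13}$$
This bounds the first bracket.

For the second bracket, we claim that
$$h_0(a)-h_0(z)\le a-z+e.\tag{14}$$
This is clear for $z\le a$. For $z>a$, apply (11) to the strong receivers alone. It shows that $h_0$ has average slope at least $s$ on $[z,b]$. By concavity the same holds on $[a,z]$, which is (14).

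By (a) and (c), $h_N(b)\ge\max\{0,\,h_0(z)-\kappa_N\}$. The second bracket is therefore at most $a-(z-e-\kappa_N)^+$. Adding the two bounds proves (12). ∎

Since $\tau(x,\kappa_K)\ge x/a$, Lemma 2 gives
$$bx/a+y-\kappa_N\le b-z+e.\tag{15}$$
Multiplying (3) by $b-\min(a,z)$ shows that it is equivalent to
$$KbR/a+LR-M_{\rm tot}\le b-z+e.\tag{16}$$

### 3.4 The converse in Theorem 1

**Part (i).** Put $R'=R-M_{\rm tot}/D$, which we may assume positive. It satisfies (1) and (2), by (8) and (9). This suffices if $z\ge b$.

Otherwise, (10) gives $x\ge KR'$, $x+y\ge NR'$ and $x-\kappa_K\ge K(R'-M_w)$. So (12) implies (4) for $R'$. Also $bx/a+y=(b/a-1)x+(x+y)$ and $\kappa_N\le M_{\rm tot}$, and $e$ cannot decrease when $R$ is replaced by $R'$. So (15) implies (16) for $R'$. Hence $R'\le C_\infty$.

**Part (ii).** It remains to prove (3), for $z<b$. Let $\omega_i$ equal $b/a$ for $i\le K$, equal $1$ for $K<i\le N$, and equal $0$ for $N<i\le D$. Put $\mu=M_{\rm tot}-\kappa_N\ge0$. By (15) and (16), it suffices to show that
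$$\sum_{i\le N}\omega_i\alpha_i\le\mu.$$

Han's inequality says that the average entropy per variable, over $j$-element subsets, is nonincreasing in $j$. The weak receivers are randomly ordered, so $\kappa_j\ge j\kappa_K/K$ for $j\le K$. Also $\kappa_N\le\kappa_K+LM_s$. Consequently $jM_w-\kappa_j\le j\mu/K$ for $j\le K$.

Set $\alpha_0=0$ and $\Delta_l=(D-l+1)(\alpha_l-\alpha_{l-1})\ge0$. Lemma 1(d) now gives
$$\sum_{l\le j}\Delta_l=\sum_{i\le j}\alpha_i+(D-j)\alpha_j\le\frac{\min(j,K)}K\,\mu\qquad(j\le N).$$
Let $\bar\omega_l$ be the mean of $\omega_l,\dots,\omega_D$. This sequence is nonnegative and nonincreasing, so summation by parts gives
$$\sum_{i\le N}\omega_i\alpha_i=\sum_{l\le N}\bar\omega_l\Delta_l\le\frac\mu K\sum_{l\le K}\bar\omega_l.$$
For $l\le K$,
$$\bar\omega_l-1=\frac{(b/a-1)(K-l+1)-(D-N)}{D-l+1}.$$
The numerators are nonincreasing, and their sum is at most zero because $D\ge D_0$. The factors $1/(D-l+1)$ increase. Chebyshev's sum inequality gives $\sum_{l\le K}\bar\omega_l\le K$, as required. ∎

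### 3.5 The converse in Theorem 2

The bound $R\le(b-z)/L$ follows from (2). There is only one cache, so set
$$\kappa=\kappa_1=\kappa_N,\qquad \xi=\frac1L\sum_{i\le L}(R-\alpha_i),\qquad\rho=R-\alpha_N.$$
Then $0\le\rho\le\xi\le x\le R$ and $x+y=L\xi+\rho$. Lemma 1(d) gives (5). Lemma 2 gives (6), because $\tau$ is nondecreasing in its first argument.

For (7), apply (b) along a chain that takes the strong receivers first. They have no caches, so
$$LR+\rho\le h_0(b)-h_N(b)\le\min\{b,\ h_0(b)-h_0(z)+\kappa\}\le b-(z-\kappa)^+.$$
If $z\ge a$, then (c) and (a) give $\kappa\ge h_0(z)-h_1(z)\ge x$. By (13) and (14), also
$$h_0(z)-h_1(z)\ge x+(z-a-e)-(z-a)(1-x/a)=zx/a-e.$$
Since $x\ge\xi$, (7) follows. ∎

## 4. Codes for Theorems 1 and 2

The codes combine cached keys [10], piggyback coding [2], and the use of one receiver's key to protect another's data [1].

Sizes and durations are in units of $n$. Rounding changes them by $O(1)$ bits, and we allow $o(n)$ extra channel uses. Neither affects $C$.

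### 4.1 Two coding lemmas

Let $U$ be a list of bits and $U_1$ a sublist. Some bits are called *masked*: they are independent and uniform given the messages. The remaining bits are functions of the messages. Send independent uniformly random parities of $U_1$ for time $\beta$, and then of $U$ for time $T-\beta$. Lengthen each of these two blocks by $n^{2/3}$ symbols. The choice of parities is public.

**Lemma 3.** On average over the parities, the following hold, with vanishing error probability in (i) and (ii).

(i) A receiver with reception probability $p$ recovers $U_1$ if it already knows all but at most $p\beta$ of it.

(ii) It recovers $U$ if $|U|\le pT$ and $|U\setminus U_1|\le p(T-\beta)$.

(iii) The leakage about the messages is $o(n)$ if the masked parts of $U_1$ and $U$ have sizes at least $z\beta$ and $zT$, respectively.

*Proof.* With probability tending to one, in each block the receiver gets at least $pn^{2/3}/2$ symbols more than $p$ times the nominal block length. A wrong candidate that differs on $U_1$ passes each received parity independently with probability $1/2$. One that differs only outside $U_1$ does so in the second block. Union bounds give (i) and (ii).

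For (iii), in each block of nominal duration $t$, keep only the eavesdropper's first $(ztn-n^{2/3})^+$ received symbols. Restrict the kept parities to the masked coordinates. Each is uniform in a space whose dimension exceeds the number of earlier kept parities by at least $n^{2/3}-O(1)$. So they are linearly independent with probability $1-o(1)$, and the kept symbols are then uniform given the messages. The other received symbols number $O(n^{2/3})$ in expectation, and each leaks at most one bit. ∎

Markov's inequality gives a fixed good choice of parities. The lemma allows any joint distribution of the messages, so it covers repeated demands. For transmissions that use independent keys and randomness, the total leakage is at most the sum of the leakages.

Now consider one weak and one strong receiver, and four messages:

| Message | Size | Wanted by | Already known to |
|---|---|---|---|
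| $A$ | $\rho$ | weak | neither |
| $J$ | $x-\rho$ | both | neither |
| $B$ | $y$ | strong | neither |
| $P$ | $r-y-(x-\rho)$ | strong | weak |

Thus the weak receiver wants $x$ in total and the strong receiver wants $r$.

**Lemma 4.** Suppose the weak and strong receivers hold independent keys of sizes $k_1$ and $k_2$, with $k_2\le y$ and $k_1+k_2\le zT$. Secure delivery in time $T$ is possible if some $\beta\in[0,T]$ satisfies
$$x+(z\beta-k_1)^+\le a\beta,\tag{S1}$$
$$x+y+zT-k_1-k_2\le a\beta+b(T-\beta),\tag{S2}$$
$$r+zT-k_2+(\rho-k_1)^+\le bT.\tag{S3}$$

*Proof.* XOR the first $\min(k_1,\rho)$ of $A$ with the weak key, and the first $k_2$ of $B$ with the strong key. Let $U$ consist of the modified $A$ and $B$, the messages $J$ and $P$, the unused weak key, and fresh random bits $Q$ of size $zT-k_1-k_2$. The masked part of $U$ has size $zT$, and $|U|$ is the left side of (S3).

Let $U_1$ contain everything except $B$ and $Q$. Add to it $\min\{a\beta-x,\ y+|Q|\}$ from $B$ and $Q$, taking masked bits first. Then:

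- The weak receiver knows all but at most $a\beta$ of $U_1$.
- The masked part of $U_1$ has size $k_1+\min\{a\beta-x,\ zT-k_1\}\ge z\beta$, by (S1).
- $|U\setminus U_1|\le b(T-\beta)$, by (S2).

Apply Lemma 3. Each receiver then removes its own key. ∎

**Preliminary step for $a\le z<b$.** Suppose $t=x/a\le1$. Given $s\in[0,1]$, put
$$T=\max(s,1-t),\qquad\beta=(s+t-1)^+.\tag{17}$$
Then $T-\beta=1-t$. Spend time $1-T$ sending $a(1-T)=x-a\beta$ of $(A,J)$ to the weak receiver under a one-time pad. Delete the delivered part of $A$, and move the delivered part of $J$ into $P$. For the remaining time $T$, the weak demand is $a\beta$, while $y$ and $r$ are unchanged.

### 4.2 Achievability in Theorem 1

Let $R$ satisfy (1)–(4). Fill the caches with independent keys. Split time into $KL$ equal periods, one for each weak–strong pair. Each receiver divides its requested file and its key equally among its periods. After rescaling, it suffices to solve the two-receiver problem in unit time with
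$$x=\rho=KR,\qquad y=r=LR,$$
and available keys $m_1=KM_w$ and $m_2=\min(LM_s,y)$.

**Case $z\ge b$.** By (2), both messages can be fully one-time padded. By (1), time division delivers them.

**Case $z<a$.** Take $T=1$ and $\beta=\tau(x,m_1)$, which is at most $1$ by (1) and (2). Set
$$k_0=\min(m_1,z\beta),\qquad k_2=\min(m_2,z-k_0),\qquad k_1=\min(m_1,z-k_2).$$
Then $k_1\ge k_0$, which gives (S1). Also $k_1+k_2=\min(m_1+m_2,z)$, so (S2) reads
$$x+y+(b-a)\max\Big\{\frac xa,\frac{x-m_1}{a-z}\Big\}+\max\{0,\,z-m_1-m_2\}\le b.$$
With $0$ in the last maximum, the two resulting inequalities are (1) and (4). With $z-m_1-m_2$, they follow from (3) and (2). The one exception is the first of these when $m_2=y$. It then reads $(b-a)x/a+(x-m_1)\le b-z$, which follows from $\beta\le1$.

If $k_1\le x$, then (S3) follows from (S2). If $k_1>x$, then $\beta=x/a$ and $k_0\le x<k_1$. This forces $k_2=m_2$. So (S3) reads $y-m_2\le b-z$, which follows from (2).

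**Case $a\le z<b$.** By (2), $m_1\ge x$ and $s:=(y-m_2)/(b-z)\le1$. Apply the preliminary step.

If $\beta=0$, take $k_1=0$ and $k_2=\min(m_2,zT)$. The conditions reduce to $y+(zT-m_2)^+\le bT$. This follows from (1) and $T=1-t\ge s$.

If $\beta>0$, then $T=s$ and $y=m_2+(b-z)T$. Take $k_1=b\beta$ and $k_2=m_2$. Condition (1) says $y\le b(T-\beta)$, which gives $k_1+k_2\le zT$. Conditions (S1)–(S3) hold with equality. The total weak key used is
$$x-a\beta+b\beta=bt-(b-a)(1-s),$$
which is at most $m_1$ by (3). ∎

### 4.3 Achievability in Theorem 2

**Placement.** Split each file into three parts, of sizes $R-\xi$, $\xi-\rho$ and $\rho$. If the middle parts are nonempty, regard them as elements $G_1,\dots,G_D$ of a binary extension field. For large $n$ this field contains distinct elements $\theta_1,\dots,\theta_D$. The weak receiver stores all first parts, a key of size $\kappa$, and
$$\sum_d\theta_d^{\,i}G_d,\qquad0\le i<D-L.$$
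This fits by (5). The placement extends the XOR placements of [2, 5] to several strong receivers.

**Delivery.** Choose a set $\mathcal I$ of exactly $L$ files containing all strong demands. Let $d$ be the weak demand. By Vandermonde invertibility, $G_d$ equals a function of the cache plus some linear combination $J$ of $(G_i)_{i\in\mathcal I}$. Choose $i_0\in\mathcal I$ with a nonzero coefficient in $J$. (If there is none, choose any $i_0\in\mathcal I$ and let $J=G_{i_0}$.) Define the other messages as follows:

- $A$ is the third part of file $d$.
- $B$ consists of the $G_i$ for $i\in\mathcal I\setminus i_0$, and the third parts of the files in $\mathcal I$.
- $P$ consists of the first parts of the files in $\mathcal I$.

The weak receiver needs only $(A,J)$ and its cache. Every strong receiver recovers all files in $\mathcal I$ from $(J,B,P)$. So we can use Lemma 4, with each strong receiver acting as its strong receiver, and with
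$$x=\xi,\qquad y=(L-1)\xi+\rho,\qquad r=LR,\qquad k_2=0.$$

**Case $z<a$.** Take $T=1$, $k_1=\min(\kappa,z)$ and $\beta=\tau(\xi,\kappa)$. Condition (6) gives $b\beta\le b$ if $\beta=\xi/a$, and $(b-z)\beta+z\le b$ otherwise. Hence $\beta\le1$. Condition (S1) holds by the definition of $\tau$, and (S2) is (6). Condition (S3) follows from (7) and $LR\le b-z$.

**Case $z\ge a$.** By (6), $t=\xi/a\le1$. Apply the preliminary step with $s=LR/(b-z)$, which is possible because $\kappa\ge\xi$. Take $k_1=\min\{\kappa-a(1-T),\ zT\}$.

If $\beta=0$, all conditions follow from $y\le r\le(b-z)T$.

If $\beta>0$, then $T=s$ and $e=(z-a)(1-T)$. Condition (7) gives $\kappa-a(1-T)\ge zt-z(1-T)=z\beta$. Thus $k_1\ge z\beta\ge a\beta$, which gives (S1) and (S3). Finally $zT-k_1=(z-e-\kappa)^+$, so (S2) is (6). ∎

## 5. Achievability in Theorem 3

We use decentralized placement [9] with decoding aided by side information [12]; the two were combined in [13]. The new ingredient is the following comparison with (8).

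**Lemma 5.** Let $w_k>0$, $0\le\gamma_k<1$ and $1<u\le2$. Write $w(S)$ and $\gamma(S)$ for sums over $S$, and put $\pi(S)=\prod_{k\in S}\gamma_k\prod_{k\notin S}(1-\gamma_k)$. If $w(S)(u-\gamma(S))\le\Lambda$ for all $S$, then
$$\Theta:=\sum_{S\ne\emptyset}\max_{k\in S}w_k\pi(S\setminus k)\le\frac\Lambda{u-1}.$$

*Proof.* For $\lambda\ge0$, the maximum is at most $\lambda\pi(S)+\sum_{k\in S}\big(w_k\pi(S\setminus k)-\lambda\pi(S)\big)^+$. Summing over $S$ gives
$$\Theta\le\lambda+\sum_k\big((1-\gamma_k)w_k-\lambda\gamma_k\big)^+.$$
If $\sum_k\gamma_k\le1$, take $\lambda=0$ and apply the hypothesis to the full set.

Otherwise, order the indices by nonincreasing $(1-\gamma_k)w_k/\gamma_k$. Let $m$ be the first index with $\gamma_1+\dots+\gamma_m>1$, and put
$$g=\gamma_m,\qquad v=1-\sum_{k<m}\gamma_k\in[0,g),\qquad\lambda=\frac{(1-g)w_m}g,\qquad\Omega=\sum_{k<m}w_k.$$
Then $\Theta\le\Omega+\lambda v$ and $\Omega\ge\lambda(1-v)$. The hypothesis for the first $m-1$ and the first $m$ indices gives
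$$\Lambda\ge(u-1+v)\Omega,\qquad\Lambda\ge(u-1+v-g)(\Omega+w_m).\tag{18}$$

If $v\le2-u$, the first inequality gives $\Lambda\ge(u-1)\Omega+v(1-v)\lambda\ge(u-1)(\Omega+\lambda v)$.

If $v>2-u$, then $u-1+v-g\ge(u-1)(1-g)$. The second inequality therefore gives $\Lambda\ge(u-1+v-g)\Omega+(u-1)g\lambda$. Average this, with weight $v/g$, and the first inequality of (18), with weight $1-v/g$. The result is again $\Lambda\ge(u-1)(\Omega+\lambda v)$. ∎

Assume $\bar C>0$, and set
$$c=3+\frac ND,\qquad u=\frac{c-1}{c-2},\qquad R=\frac{\bar C}c,\qquad\gamma_k=\min\Big\{1,\frac{uM_k}{D\bar C}\Big\}.$$
A receiver with $\gamma_k=1$ can store the whole library, since $u\le c$. Discard such receivers.

**Placement.** Generate an independent pad $Q_k$ of size $R$ for each receiver. Split every file and every pad in the same way into pieces indexed by sets $S$, of sizes $R\pi(S)$. Receiver $k$ stores all pieces with $k\in S$. This takes at most $\gamma_k(D+N)R=(c-1)M_k/c$. It also stores $\min(R,M_k/c)$ of its own pad.

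**First phase.** Receiver $k$ lacks a part of its pad of size $\ell_k\le(\bar C-M_k)^+/c$. If $\ell_k>0$, then $p_k>z$ by (9). Put $t_k=\ell_k/(p_k-z)$. Send the missing part together with $zt_k$ fresh random bits, using Lemma 3 for time $t_k$. By (9), the phase lasts at most $1/c$. Writing $Q$ for all the pads and $Z'$ for the eavesdropper's output in this phase, we have $I(Q;Z')=o(n)$.

**Second phase.** Let $\Gamma_k$ be the file requested by receiver $k$, XORed with $Q_k$. For each nonempty $S$, send random parities of the list
$$(\text{piece }S\setminus k\text{ of }\Gamma_k)_{k\in S}$$
for time $R\max_{k\in S}\pi(S\setminus k)/p_k$. Each $k\in S$ knows every entry except its own, so it decodes by Lemma 3(i). It thus obtains every piece that it lacks.

With $w_k=1/p_k$, condition (8) for $\bar C$ reads $w(S)(u-\gamma(S))\le u/\bar C$. By Lemma 5, the second phase lasts at most
$$\frac{Ru}{(u-1)\bar C}=\frac{c-1}c.$$
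The two phases therefore fit in unit time.

**Secrecy.** The second phase depends only on $\Gamma=(\Gamma_k)$, which is independent of $W$. The leakage is at most
$$I(W;\Gamma,Z')=I(W;Z'\mid\Gamma)\le I(W,Q;Z')=I(Q;Z')=o(n).$$

**The case $z=0$.** Omit the pads and the first phase, and take $u=2$ and $R=\bar C/2$. Receiver $k$ stores $\gamma_kDR\le M_k$, and Lemma 5 bounds the delivery time by $2R/\bar C=1$. ∎

## 6. What remains open

For finite $D$, outside the exact cases above, these results give approximations only. An exact formula for all parameters would solve the coded caching problem of Maddah-Ali and Niesen [9] for $D\ge N$, which is the special case $z=0$, $a=b=1$, $M_w=M_s$. To my knowledge that problem is still open.
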